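\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\def\C{\mathcal C}\def\E{\mathcal E}\def\M{\mathcal M}\def\G{\mathcal G}
\def\K{\mathcal K}\def\LL{\mathcal L}\def\PP{\mathcal P}\def\T{\mathbb T}
\def\Cat{{\sf Cat}}\def\Alg{{\sf Alg}}\def\Perf{{\sf Perf}}\def\Set{{\bf Set}}
\def\El{{\rm El}}\def\Fix{{\rm Fix}\,}\def\Sub{{\rm Sub}\,}
\newcommand{\step}[2]{\medskip\noindent{\em STEP #1: #2}\\}

\title{The comprehensive factorization of $\T$-functors\\ for arbitrary monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

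\begin{document}
\maketitle

\begin{abstract}
Tholen and Yeganeh established the comprehensive factorization for Burroni's $\T$-categories when the monad $\T$ preserves reflexive coequalizers and these are stable under pullback. We prove that over $\Set$ it exists for every monad, the ultrafilter monad included. This follows from a necessary and sufficient criterion, which also covers accessible monads on locally presentable categories. We then determine how far the unconditional statement extends. A locally presentable extensive category admits the factorization for all of its monads if, and only if, its regular epimorphisms split. For a Grothendieck topos this is the axiom of choice. The proof gives a converse, for these categories, to Linton's theorem on colimits of algebras.
\end{abstract}

\section{Introduction}

Two kinds of generalized multicategories motivate this paper. Both are $\T$-categories in the sense of \cite{Burroni}, for a monad $\T$ on a category $\C$ with pullbacks.

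The first kind comes from topology. For the ultrafilter monad $\mathbb U$ on $\Set$, the ordered $\mathbb U$-categories are the topological spaces \cite{Barr}. The discrete opfibrations between them are the proper separated maps, which is why \cite{TY} call the discrete opfibrations of $\T$-categories {\em perfect}. The second kind arises from the free-category monad on graphs, whose $\T$-categories are the virtual double categories of \cite{CS}. In both cases one would like to factor a $\T$-functor into an initial one followed by a perfect one, as \cite{SW} do for ordinary functors.

This {\em comprehensive factorization} is known for internal functors \cite{Johnstone} and for functors of multicategories \cite{BK}. The closest result to ours is the Comprehensive Factorization Theorem of \cite[Theorem 6.3]{TY}. It provides the factorization when $\C$ has pullback-stable coequalizers of reflexive pairs and $\T$ preserves them. Neither of the two monads above preserves them. For $\mathbb U$ this is shown by an example of Hofmann's in \cite[Examples 6.6(3)]{TY}, and the free-category monad does not even preserve epimorphisms. So one asks whether any condition on $\T$ is needed at all.

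We answer this question as follows. Every $\T$-category $B$ gives a monad $\T_B$ on the slice of $\C$ over its object of objects. For $\C$ complete and well-powered, the comprehensive factorization exists {\em if, and only if,} the algebras of each $\T_B$ have coequalizers (Theorem \ref{criterion}). It therefore exists for {\em every} monad on $\Set$, for every monad on a Grothendieck topos that preserves epimorphisms, and for every accessible monad on a locally presentable category (Theorem \ref{cft} and Corollary \ref{split}). The theorem of Tholen and Yeganeh is another consequence.

Over a general base the unconditional statement is false. It fails already for sets with an involution, and for abelian groups. Our principal result, Theorem \ref{main}, says that {\em over a locally presentable extensive category, every monad admits the comprehensive factorization if, and only if, every regular epimorphism splits}. Among Grothendieck toposes this singles out those satisfying the axiom of choice. The same equivalence holds for module categories. Finally, the criterion cannot be reduced to cocompleteness of the algebras of $\T$ itself (Proposition \ref{notenough}).

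Several ingredients have a history. For cartesian $\T$, the monad $\T_B$ and the description of its algebras as discrete opfibrations are in \cite[Chapters 4 and 6]{Leinster}; see also \cite{Bourn}. For arbitrary $\T$, the monad comes from the action of Burroni fibrations in \cite{Zawadowski}, and its multiplication occurs in the proof of \cite[Theorem 5.3]{TY}. We prove what we need of this in Section 3. The ways of obtaining coequalizers of algebras used in Section 4 are classical; see \cite{Linton}, \cite[Section 9.3]{BW} and \cite{AR}. For accessible monads on locally presentable categories, \cite{FL} show that the category of $\T$-categories is locally presentable. A monad on a cocomplete category whose algebras are not cocomplete was first found by \cite{Adamek}; see also \cite{AK}. From there we take the idea of making a quotient set off an endless iteration of the power set, and our final contradiction follows the pattern of the fixed-point lemma of \cite{Lambek}. The general construction of Section 5 and the characterization of Section 6 are, to our knowledge, new even as statements about Eilenberg-Moore categories.

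\section{Preliminaries}

{\em Throughout, $\C$ is a locally small category with pullbacks, and $\T=(T,\eta,\mu)$ is a monad on $\C$ with category of algebras $\Alg(\T)$. We assume the axiom of choice for sets.}

\medskip
We calculate with generalized elements. Thus $x\in X$ means a morphism with codomain $X$, we write $f(x)$ for $f\cdot x$, and elements of a pullback are compatible pairs.

\begin{itemize}
\item[1.] A {\em $\T$-graph} $A$ consists of morphisms $d:A_1\to TA_0$ and $c:A_1\to A_0$. A morphism $f:A\to B$ of $\T$-graphs is a pair $(f_0,f_1)$ with $d\cdot f_1=Tf_0\cdot d$ and $c\cdot f_1=f_0\cdot c$. Let $A_2$ be the object of pairs $(\alpha,a)$ with $\alpha\in TA_1$, $a\in A_1$ and $Tc(\alpha)=d(a)$, and let $d_1:A_2\to TA_1$ and $c_1:A_2\to A_1$ be its projections.

\item[2.] A {\em $\T$-category} is a $\T$-graph with morphisms $i:A_0\to A_1$ and $m:A_2\to A_1$, written $m(\alpha,a)=a\circ\alpha$, such that
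\begin{gather}
d\cdot i=\eta,\qquad c\cdot i=1,\qquad d(a\circ\alpha)=\mu\cdot Td(\alpha),\qquad c(a\circ\alpha)=c(a),\label{C1}\\
a\circ Ti(d(a))=a=i(c(a))\circ\eta(a),\label{C2}\\
a\circ Tm(\Theta)=(a\circ Tc_1(\Theta))\circ(\mu\cdot Td_1(\Theta)).\label{C3}
\end{gather}
In (\ref{C3}), $\Theta\in TA_2$ satisfies $T(c\cdot c_1)(\Theta)=d(a)$. A {\em $\T$-functor} is a morphism $f$ of $\T$-graphs with $f_1\cdot i=i\cdot f_0$ and $f_1(a\circ\alpha)=f_1(a)\circ Tf_1(\alpha)$. This defines the category $\Cat(\T)$. A $\T$-category is {\em ordered} if $(d,c)$ is jointly monic. If $\C$ has a terminal object $1$, the terminal $\T$-category has $A_0=1$, $A_1=T1$, $d=1_{T1}$, $i=\eta$ and $m=\mu$.

\item[3.] A $\T$-functor $f:A\to B$ is {\em perfect} if the square
\[
\xymatrix{A_1\ar[r]^-{d}\ar[d]_{f_1}&TA_0\ar[d]^{Tf_0}\\ B_1\ar[r]^-{d}&TB_0}
\]
is a pullback. The perfect $\T$-functors form a class $\Perf(\T)$ that contains the isomorphisms and is closed under composition. We say that $\T$ {\em admits the comprehensive factorization} if $\Perf(\T)$ is the right class of an orthogonal factorization system on $\Cat(\T)$. The members of the left class are then called {\em initial}.
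\end{itemize}

We use two results of \cite[Propositions 6.1 and 6.2]{TY}. First, a class $\M$ of morphisms in a category $\mathcal A$ with pullbacks is the right class of an orthogonal factorization system exactly when it is closed under composition, is stable under pullback, and $\M/B$ is reflective in $\mathcal A/B$ for every $B$. Second, for any $\T$, the category $\Cat(\T)$ has pullbacks and $\Perf(\T)$ is stable under them. Together they give:

\begin{proposition}\label{TYprop}
$\T$ admits the comprehensive factorization if, and only if, the full subcategory $\Perf(\T)/B$ of $\Cat(\T)/B$ is reflective for every $\T$-category $B$.
\end{proposition}

The following lemma will spare us most verifications of axioms.

\begin{lemma}\label{lift}
Let $B$ be a $\T$-category and $f:A\to B$ a morphism of $\T$-graphs.

{\em (1)} Suppose that $A$ carries morphisms $i,m$ that satisfy {\em (\ref{C1})} and are preserved by $f$. If $(d,f_1,c)$ is jointly monic, then $A$ is a $\T$-category.

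{\em (2)} If $f$ is a $\T$-functor and $q:Q\to B$ is perfect, then every morphism $g:A\to Q$ of $\T$-graphs with $q\cdot g=f$ is a $\T$-functor.
\end{lemma}

\begin{proof}
(1) The terms equated in (\ref{C2}) and (\ref{C3}) have the same image under $c$, by (\ref{C1}). They have the same image under $f_1$, since these laws hold in $B$. Under $d$, the outer terms of (\ref{C2}) go to $\mu\cdot T\eta\cdot d(a)$ and $\mu\cdot\eta\cdot d(a)$, and both equal $d(a)$. The two sides of (\ref{C3}) go to $\mu\cdot T\mu\cdot TTd\cdot Td_1(\Theta)$ and $\mu\cdot\mu\cdot TTd\cdot Td_1(\Theta)$, which agree.

(2) The pair $(d,q_1)$ is jointly monic. It sends both $g_1\cdot i$ and $i\cdot g_0$ to $(\eta\cdot g_0,\,i\cdot f_0)$. It sends both $g_1(a\circ\alpha)$ and $g_1(a)\circ Tg_1(\alpha)$ to $(\mu\cdot T(Tg_0\cdot d)(\alpha),\,f_1(a)\circ Tf_1(\alpha))$.
\end{proof}

\section{Perfect $\T$-functors as algebras over a slice}

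Fix a $\T$-category $B$. For an object $x:X\to B_0$ of $\C/B_0$ put
\[
SX=TX\times_{TB_0}B_1=\{(\xi,b)\mid Tx(\xi)=d(b)\},
\]
with projections $\pi_1,\pi_2$, and regard it as an object over $B_0$ by means of $c\cdot\pi_2$. With $Sg(\xi,b)=(Tg(\xi),b)$ this is an endofunctor of $\C/B_0$. Note that $Sg$ is a pullback of $Tg$. By (\ref{C1}), the formulae
\[
u(z)=(\eta(z),\,i\cdot x(z)),\qquad \nu(\Xi,b)=(\mu\cdot T\pi_1(\Xi),\;b\circ T\pi_2(\Xi))
\]
define natural morphisms $u:X\to SX$ and $\nu:SSX\to SX$ over $B_0$.

\begin{proposition}
$\T_B=(S,u,\nu)$ is a monad on $\C/B_0$. If $B$ is terminal, then $\T_B\cong\T$.
\end{proposition}

\begin{proof}
By (\ref{C2}),
\[
\nu\cdot u(\xi,b)=(\mu\cdot\eta(\xi),\,i(c(b))\circ\eta(b))=(\xi,b),\quad
\nu\cdot Su(\xi,b)=(\mu\cdot T\eta(\xi),\,b\circ Ti(d(b)))=(\xi,b).
\]
Let $\pi_1',\pi_2'$ be the projections of $SSX$, and put $j=(T\pi_2\cdot\pi_1',\pi_2'):SSX\to B_2$. Then $\pi_2\cdot\nu=m\cdot j$. For $(\Omega,b)\in SSSX$ and $\Theta=Tj(\Omega)$ one obtains
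\begin{align*}
\nu\cdot S\nu(\Omega,b)&=\big(\mu\cdot T\mu\cdot TT\pi_1\cdot T\pi_1'(\Omega),\;b\circ Tm(\Theta)\big),\\
\nu\cdot\nu(\Omega,b)&=\big(\mu\cdot\mu\cdot TT\pi_1\cdot T\pi_1'(\Omega),\;(b\circ Tc_1(\Theta))\circ(\mu\cdot Td_1(\Theta))\big).
\end{align*}
These agree by the associativity of $\mu$ and by (\ref{C3}). For terminal $B$, the projection $\pi_1$ is an isomorphism of monads.
\end{proof}

For a $\T$-functor $f:A\to B$ we regard $A_0$ and $A_1$ as objects over $B_0$, by $f_0$ and $f_0\cdot c$. We then have the morphism
\[
\delta=(d,f_1):A_1\longrightarrow SA_0
\]
over $B_0$. It satisfies $\delta\cdot i=u$, and it is invertible exactly when $f$ is perfect.

The next construction turns an algebra into a $\T$-category. The extra parameter $N$ will serve to prove the necessity of our criterion.

\begin{lemma}\label{XN}
Let $(X,a)$ be a $\T_B$-algebra, and let $g_j:(X,a)\to(Q_j,a_j)$ be a possibly large family of homomorphisms whose kernel pairs have an intersection $N\rightarrowtail X\times_{B_0}X$. Then there is a $\T$-functor $f:A\to B$ with
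\[
A_0=X,\qquad A_1=\{(\sigma,z)\in SX\times_{B_0}X\mid (a(\sigma),z)\in N\},\qquad \delta(\sigma,z)=\sigma,\qquad c(\sigma,z)=z.
\]
\end{lemma}

\begin{proof}
With $f_0=x$, $d=\pi_1\cdot\delta$ and $f_1=\pi_2\cdot\delta$ we have a morphism of $\T$-graphs, and $(d,f_1,c)$ is jointly monic. Put $i(z)=(u(z),z)$. For $(\alpha,(\sigma,z))\in A_2$, the pair $\rho=(\alpha,\pi_2(\sigma))$ lies in $SA_1$ and satisfies $Sc(\rho)=\sigma$. Put
\[
(\sigma,z)\circ\alpha=(\nu\cdot S\delta(\rho),\,z).
\]
This lies in $A_1$. Indeed, $g_j\cdot a\cdot\delta=g_j\cdot c$ for all $j$, and therefore
\[
g_j\cdot a\cdot\nu\cdot S\delta(\rho)=a_j\cdot S(g_j\cdot a\cdot\delta)(\rho)=a_j\cdot S(g_j\cdot c)(\rho)=g_j\cdot a(\sigma)=g_j(z).
\]
Since $\nu\cdot S\delta(\rho)=(\mu\cdot Td(\alpha),\,f_1(\sigma,z)\circ Tf_1(\alpha))$, the equations (\ref{C1}) hold and $f$ preserves $i$ and $m$. Now apply Lemma \ref{lift}(1).
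\end{proof}

If the family consists of $1_X$ alone, then $\delta$ is invertible. We obtain a perfect $\T$-functor $\El X\to B$ whose $\T$-graph is given by $\pi_1:SX\to TX$ and $a:SX\to X$.

\begin{proposition}\label{equiv}
{\em (1)} Let $f:A\to B$ be a $\T$-functor and $(X,a)$ a $\T_B$-algebra. Taking object parts gives a bijection between the $\T$-functors $A\to\El X$ over $B$ and the morphisms $g:A_0\to X$ over $B_0$ with
\begin{equation}\label{graphmap}
a\cdot Sg\cdot\delta=g\cdot c.
\end{equation}

{\em (2)} $\El$ is an equivalence of categories $\Alg(\T_B)\to\Perf(\T)/B$.
\end{proposition}

\begin{proof}
(1) A morphism of $\T$-graphs over $B$ with object part $g$ must have $Sg\cdot\delta$ as its morphism part. The only remaining condition is compatibility with $c$, which is (\ref{graphmap}). By Lemma \ref{lift}(2), every such morphism is a $\T$-functor.

(2) For $A=\El X'$, condition (\ref{graphmap}) says that $g$ is a homomorphism. So $\El$ is a fully faithful functor. Let $f:A\to B$ be perfect, and put $a=c\cdot\delta^{-1}$. Then $a\cdot u=c\cdot i=1$. For $\rho=(\alpha,b)\in SA_1$, the pair $(\alpha,\delta^{-1}\cdot Sc(\rho))$ lies in $A_2$, and $\delta$ maps its composite to $\nu\cdot S\delta(\rho)$. Hence the last equation of (\ref{C1}) gives
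\[
a\cdot\nu\cdot S\delta(\rho)=c\cdot\delta^{-1}\cdot Sc(\rho)=a\cdot Sa\cdot S\delta(\rho).
\]
As $S\delta$ is invertible, $(A_0,a)$ is an algebra. The isomorphism $(1,\delta):A\to\El A_0$ of $\T$-graphs over $B$ and its inverse are $\T$-functors by Lemma \ref{lift}(2).
\end{proof}

\section{When the comprehensive factorization exists}

A $\T$-functor $f:A\to B$ gives two homomorphisms of free $\T_B$-algebras,
\[
k=\nu\cdot S\delta,\quad \ell=Sc\;:\;SA_1\longrightarrow SA_0,
\]
with the common section $Si$. In \cite{TY} this pair is coequalized in $\C$. We coequalize it among algebras instead.

\begin{theorem}\label{criterion}
{\em (1)} A $\T$-functor $f:A\to B$ has a reflection into $\Perf(\T)/B$ if, and only if, $(k,\ell)$ has a coequalizer $X$ in $\Alg(\T_B)$. The reflection is then $\El X$. Hence $\T$ admits the comprehensive factorization exactly when all these coequalizers exist.

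{\em (2)} Let $\C$ have arbitrary intersections of subobjects, as it does when it is complete and well-powered. Then $\T$ admits the comprehensive factorization if, and only if, $\Alg(\T_B)$ has coequalizers for every $\T$-category $B$.
\end{theorem}

\begin{proof}
(1) The homomorphisms $SA_0\to(X,a)$ are the morphisms $\hat g=a\cdot Sg$, for unique $g:A_0\to X$ over $B_0$. Since $k\cdot u=\delta$ and $\ell\cdot u=u\cdot c$, the equation $\hat g\cdot k=\hat g\cdot\ell$ is equivalent to (\ref{graphmap}). By Proposition \ref{equiv}, the reflection of $f$ and the coequalizer of $(k,\ell)$ thus represent the same functor on $\Alg(\T_B)$. The last claim follows with Proposition \ref{TYprop}.

(2) The condition is sufficient by (1). For its necessity, let $h,h':Z\to(X,a)$ be homomorphisms. Apply Lemma \ref{XN} to the family of all homomorphisms $g$ with domain $X$ and $g\cdot h=g\cdot h'$, and let $A\to B$ be the result. For an algebra $(Q,a')$, the $\T$-functors $A\to\El Q$ over $B$ correspond to the morphisms $g:X\to Q$ over $B_0$ with
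\[
a'\cdot Sg(\sigma)=g(z)\quad\text{for all }(\sigma,z)\in A_1.
\]
Every member of our family satisfies this, by the definition of $A_1$. Conversely, let $g$ satisfy it. As $A_1$ contains all pairs $(\sigma,a(\sigma))$, the morphism $g$ is a homomorphism. As $A_1$ contains all pairs $(u\cdot h(y),h'(y))$ with $y\in Z$, we have $g\cdot h=g\cdot h'$. So a reflection of $A\to B$ yields a coequalizer of $h$ and $h'$.
\end{proof}

\begin{theorem}[Comprehensive Factorization Theorem]\label{cft}
The monad $\T$ admits the comprehensive factorization in each of the following cases.
\begin{itemize}
\item[\rm(a)] $\C$ is complete and has an orthogonal factorization system $(\E,\M)$, with $\E$ consisting of epimorphisms and $\M$ of monomorphisms; each object has only a set of $\E$-quotients; and for $e\in\E$, every pullback of $Te$ lies in $\E$.
\item[\rm(b)] $\C$ is locally presentable and $T$ is accessible.
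\item[\rm(c)] {\em \cite{TY}} $\C$ has coequalizers of reflexive pairs, and they are stable under pullback and preserved by $T$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{criterion}(1), it suffices to find coequalizers of reflexive pairs in each $\Alg(\T_B)$.

(a) The slice $\C/B_0$ is complete and inherits $(\E,\M)$, and $S$ preserves $\E$. Factor a homomorphism $g:(X,a)\to(Q,a')$ as $g=n\cdot e$, with $e:X\to I$ in $\E$ and $n\in\M$. The square $n\cdot(e\cdot a)=(a'\cdot Sn)\cdot Se$ has a diagonal $SI\to I$. Since $n$ is monic, this diagonal is an algebra structure. It makes $e$ and $n$ homomorphisms, and it is determined by $e$ because $Se$ is epic.

Given homomorphisms $h,h':Z\to X$, choose a representative set of the homomorphisms $e_j:X\to I_j$ in $\E$ that coequalize them. Factor the induced homomorphism $X\to\prod_jI_j$ as $n\cdot e$. Then $e\cdot h=e\cdot h'$. Any homomorphism coequalizing $h,h'$ factors through some $e_j$, hence through $e$, and it does so uniquely since $e$ is epic.

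(b) Choose $\lambda$ such that $\C$ is locally $\lambda$-presentable and $T$ preserves $\lambda$-filtered colimits. These colimits commute with pullbacks in $\C$, so $S$ preserves them. The algebras of an accessible monad on a locally presentable category form a locally presentable category \cite[2.78]{AR}, which is in particular cocomplete.

(c) The functor $S$ applies $T$ and then pulls back along $d$. So it preserves coequalizers of reflexive pairs, and the forgetful functor of $\Alg(\T_B)$ creates them.
\end{proof}

\begin{corollary}\label{split}
Let $\C$ be complete, well-powered and regular. If $T$ preserves regular epimorphisms, then $\T$ admits the comprehensive factorization. If all regular epimorphisms of $\C$ split, then every monad on $\C$ admits it. In particular, every monad on $\Set$ does.
\end{corollary}

\begin{proof}
Apply case (a) to the regular epimorphisms and the monomorphisms. There is only a set of regular quotients of an object, since they are determined by their kernel pairs. Every functor preserves split epimorphisms.
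\end{proof}

\begin{remark}
(1) A $\T$-functor is initial exactly when its perfect factor is invertible. By Theorem \ref{criterion}, this means that $c\cdot\pi_2:SA_0\to B_0$ is the coequalizer of $(k,\ell)$ in $\Alg(\T_B)$. For the identity monad on $\Set$ this is the familiar connectedness of the comma categories $f/y$.

(2) A perfect $\T$-functor with ordered codomain has an ordered domain. So, as in \cite{TY}, the factorization system restricts to ordered $\T$-categories.
\end{remark}

\begin{examples}
(1) Every $\mathbb U$-functor has a comprehensive factorization. For ordered $\mathbb U$-categories this factors a continuous map of arbitrary spaces universally through a proper separated map. We claim no novelty for this topological special case, for which see \cite{Dyckhoff}. It now becomes an instance of the same theorem as the Street-Walters factorization.

(2) The free-category monad on graphs does not preserve epimorphisms, because gluing two edges end to end creates a new path. But it is finitary, so case (b) gives the factorization for virtual double categories. Case (b) also covers the identity monad on $\bf Cat$, where coequalizers of reflexive pairs are not stable under pullback. This gives the factorization for double categories.
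\end{examples}

\section{Building a monad whose algebras lack a coequalizer}

In this section $\C$ has small coproducts, and we fix a coequalizer diagram
\begin{equation}\label{coeq}
\xymatrix{R\ar@<0.5ex>[r]^{p}\ar@<-0.5ex>[r]_{q}&E\ar[r]^{e}&Y.}
\end{equation}
Let $\PP$ be the class of all coproducts of copies of $E$ and $R$. Every $P\in\PP$ has a morphism to $E$, and hence one to $Y$. We look for a functor that notices new copies of $Y$ but ignores new copies of $E$ and $R$.

\begin{definition}
Let $\Phi:\C\to\Set$ be a functor and $y\in\Phi Y$. For $g:Y\to X$ write $\overline g=\Phi g(y)$. We call $(\Phi,y)$ a {\em detector} for (\ref{coeq}) if the following hold for every object $X$.
\begin{itemize}
\item[(D1)] If $P\in\PP$ has a morphism to $X$, then $\Phi$ maps the coprojection $X\to X+P$ to a surjection.
\item[(D2)] The two coprojections $\gamma,\gamma':Y\to X+Y+Y$ satisfy $\overline\gamma\neq\overline{\gamma'}$.
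\end{itemize}
\end{definition}

The surjection in (D1) is in fact a bijection, because the coprojection is a split monomorphism.

\begin{proposition}\label{bad}
If {\em (\ref{coeq})} has a detector, then there is a monad on $\C$ whose category of algebras does not have coequalizers.
\end{proposition}

\begin{proof}
For a morphism $h$ we write $h_*$ both for $\Phi h$ and for the direct image along $\Phi h$. An object of the category $\K$ is an object $X$ of $\C$ together with morphisms
\[
\gamma,\gamma':Y\to X,\qquad w(J):E\to X,\qquad v(J,t):R\to X\qquad(J\subseteq\Phi X,\;t\in\Phi X),
\]
subject to
\begin{equation}\label{axioms}
v(J,\overline\gamma)=w(J)\cdot p,\qquad v(J,\overline{\gamma'})=w(J)\cdot q.
\end{equation}
A homomorphism is a morphism $h$ of $\C$ that preserves $\gamma$ and $\gamma'$ and satisfies $h\cdot w(J)=w(h_*J)$ and $h\cdot v(J,t)=v(h_*J,h_*t)$.

\step{1}{Constructing free objects.}
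Given $X$ in $\C$, let $X'=X+Y+Y$, with coprojections $\gamma,\gamma'$, and let $\Gamma=\Phi X'$. Put $FX=X'+P$. Here $P$ has one copy of $E$ for each $J\subseteq\Gamma$, and one copy of $R$ for each pair $(J,t)$ with $J\subseteq\Gamma$ and $t\in\Gamma\setminus\{\overline\gamma,\overline{\gamma'}\}$. There is a morphism $P\to Y\to X'$, so (D1) lets us identify $\Phi FX$ with $\Gamma$. Let $w(J)$ and, for $t\neq\overline\gamma,\overline{\gamma'}$, let $v(J,t)$ be the coprojections. Define the remaining values of $v$ by (\ref{axioms}); by (D2) the two prescriptions do not conflict.

Let $Q$ be in $\K$ and $g:X\to Q$ in $\C$. A homomorphism $h:FX\to Q$ extending $g$ must restrict to $g'=[g,\gamma,\gamma']$ on $X'$. Then $h_*=g'_*$ on $\Gamma$, so $h$ must be $w(g'_*J)$ and $v(g'_*J,g'_*t)$ on the summands of $P$. The morphism $h$ so defined also preserves the remaining values of $v$, by (\ref{axioms}) in $Q$. Hence $F$ is left adjoint to the forgetful functor $\K\to\C$.

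\step{2}{Showing that $\K$ is monadic over $\C$.}
By Beck's theorem \cite[VI.7]{MacLane}, it suffices to show that the forgetful functor creates the coequalizer of any two homomorphisms $h,h':X'\to X$ that have an absolute coequalizer $z:X\to Z$ in $\C$. That coequalizer is preserved by the functors $2^{\Phi(-)}$ and $2^{\Phi(-)}\times\Phi(-)$, the power set being taken covariantly. For $J\subseteq\Phi X'$ we have
\[
z\cdot w(h_*J)=z\cdot h\cdot w(J)=z\cdot h'\cdot w(J)=z\cdot w(h'_*J),
\]
and likewise for $v$. So there are unique operations on $Z$ that are preserved by $z$. Since $z_*$ is surjective, on elements and on subsets, these operations satisfy (\ref{axioms}). For the same reason, a morphism $g:Z\to Q$ is a homomorphism whenever $g\cdot z$ is one. Thus $z$ is a coequalizer in $\K$.

\step{3}{Exhibiting a pair without a coequalizer.}
The object $F0$ is initial in $\K$, and its morphisms $\gamma,\gamma'$ induce two homomorphisms $FY\to F0$. Suppose that they have a coequalizer $Q$. Then $Q$ is initial among the objects of $\K$ in which $\gamma=\gamma'$. In $Q$, the equations (\ref{axioms}) give $w(J)\cdot p=w(J)\cdot q$. So $w(J)=\tilde w(J)\cdot e$ for a unique $\tilde w(J):Y\to Q$.

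Form
\[
Q'=Q+\coprod_{J\subseteq\Phi Q}Y,
\]
with coprojections $\iota$ and $\iota_J$, and define $\pi:Q'\to Q$ by $\pi\cdot\iota=1$ and $\pi\cdot\iota_J=\tilde w(J)$. Equip $Q'$ with the two equal constants $\iota\cdot\gamma$ and, for $J'\subseteq\Phi Q'$ and $t\in\Phi Q'$, with
\[
w(J')=\iota_{\pi_*J'}\cdot e,\qquad
v(J',t)=\begin{cases}w(J')\cdot p&\text{if }t=\overline{\iota\cdot\gamma},\\ \iota\cdot v(\pi_*J',\pi_*t)&\text{otherwise.}\end{cases}
\]
Since $e\cdot p=e\cdot q$, the equations (\ref{axioms}) hold in $Q'$, and $\pi$ is a homomorphism. By initiality there is a homomorphism $s:Q\to Q'$, and $\pi\cdot s=1$. Consequently
\[
s\cdot\tilde w(J)\cdot e=w(s_*J)=\iota_J\cdot e,
\]
so that $s\cdot\tilde w(J)=\iota_J$. By (D2) the elements $\overline{\iota_J}$ are pairwise distinct. Therefore $J\mapsto\overline{\tilde w(J)}$ maps the power set of $\Phi Q$ injectively into $\Phi Q$, contrary to Cantor's theorem.
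\end{proof}

We call $\C$ {\em extensive} if it has small coproducts and the canonical functor $\prod_k\C/X_k\to\C/\coprod_kX_k$ is an equivalence for every small family; see \cite{CLW} for the finitary notion. Coproducts are then disjoint and stable under pullback, and the initial object $0$ is strict. The {\em summands} of an object, that is, its subobjects given by coprojections, form a Boolean algebra. Examples are all Grothendieck toposes, $\bf Cat$, and the categories of posets and of topological spaces.

\begin{lemma}\label{detector}
Let $\C$ be extensive or additive. If $Y$ is not a retract of an object of $\PP$, then {\em (\ref{coeq})} has a detector.
\end{lemma}

\begin{proof}
Call a morphism {\em thin} if it factors through an object of $\PP$. A composite with a thin factor is thin, and $1_Y$ is not thin. In both cases $\Phi$ will be a quotient of $\C(Y,-)$, and $y$ will be the class of $1_Y$.

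Let $\C$ be additive. The thin morphisms form a subgroup of $\C(Y,X)$, and we let $\Phi X$ be the quotient. A morphism $Y\to X\oplus P$ differs from its $X$-component by a thin one, which gives (D1). If $\gamma-\gamma'$ were thin, then so would be its composite $1_Y$ with the projection onto the first copy of $Y$. This gives (D2).

Let $\C$ be extensive. For $f,g:Y\to X$ write $f\sim g$ if $Y$ has a summand $N$ such that $f$ and $g$ are thin on $N$ and agree on its complement. This relation is reflexive, symmetric and preserved by post-composition. To see that it is transitive, let $N_1$ witness $f\sim g$ and let $N_2$ witness $g\sim h$. Then $f$ is thin on $N_1$. It agrees with $g$ on $N_2\setminus N_1$, so it is thin there too. Since $\PP$ is closed under coproducts, $f$ is thin on $N_1\cup N_2$. By symmetry so is $h$, and hence $f\sim h$. Put $\Phi X=\C(Y,X)/{\sim}$.

For (D1), take $f:Y\to X+P$ and $r:P\to X$. The summand $f^{-1}(P)$ witnesses that $f$ is equivalent to the composite of $[1,r]\cdot f$ with the coprojection of $X$.

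For (D2), suppose that $\gamma\sim\gamma'$. By disjointness, $\gamma$ and $\gamma'$ agree on no non-zero summand of $Y$. So $\gamma$ is thin, say $\gamma=b\cdot a$ with $a:Y\to P$. Let $P'$ be the preimage under $b$ of the first copy of $Y$. Define $r:P\to Y$ to be induced by $b$ on $P'$, and to agree with some morphism $P\to Y$ on the complement of $P'$. Since $a$ factors through $P'$, we get $r\cdot a=1_Y$, a contradiction.
\end{proof}

\begin{corollary}\label{fails}
Let $\C$ be complete and well-powered, with small coproducts, and either extensive or additive. Suppose that in some coequalizer diagram {\em (\ref{coeq})} the object $Y$ is not a retract of a coproduct of copies of $E$ and $R$. Then some monad on $\C$ does not admit the comprehensive factorization.
\end{corollary}

\begin{proof}
Combine Lemma \ref{detector} and Proposition \ref{bad} with Theorem \ref{criterion}(2), for the terminal $\T$-category $B$.
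\end{proof}

\section{The categories on which every monad admits the factorization}

A gap remains between Corollaries \ref{split} and \ref{fails}. If $e$ does not split, $Y$ may still be a retract of an object of $\PP$ in some other way. We now show that in the extensive case some other coequalizer can then be used.

\begin{theorem}\label{main}
For a locally presentable extensive category $\C$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] Every monad on $\C$ admits the comprehensive factorization.
\item[\rm(ii)] The category of algebras of every monad on $\C$ has coequalizers.
\item[\rm(iii)] In every coequalizer diagram {\em (\ref{coeq})}, $Y$ is a retract of a coproduct of copies of $E$ and $R$.
\item[\rm(iv)] Every regular epimorphism of $\C$ splits.
\end{itemize}
\end{theorem}

By \cite{Linton}, condition (ii) says equivalently that every category monadic over $\C$ is cocomplete.

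\begin{proof}
Recall from \cite{AR} that $\C$ is complete, cocomplete and well-powered, and that it has a small dense subcategory. Under (iv) the regular epimorphisms are stable under pullback, so $\C$ is regular, and Corollary \ref{split} gives (i). Theorem \ref{criterion}(2) shows that (i) implies (ii). Lemma \ref{detector} and Proposition \ref{bad} show that (ii) implies (iii). We now assume (iii) and prove (iv).

\step{1}{Every non-zero object has a non-zero subterminal retract.}
In (\ref{coeq}), each object of $\PP$ has a morphism to $E$. So (iii) gives:
\begin{equation}\label{back}
\text{for every regular epimorphism $E\to Y$ there is some morphism $Y\to E$.}
\end{equation}
Let $r:X\to U$ be the coequalizer of the projections $X\times X\to X$, and choose $s:U\to X$ by (\ref{back}). The morphism $r$ coequalizes any two parallel morphisms into $X$. Hence $r\cdot s\cdot r=r$, and so $r\cdot s=1$. For parallel morphisms $a,b$ into $U$ we get $a=r\cdot s\cdot a=r\cdot s\cdot b=b$. Thus $U$ is subterminal. If $X\not\cong0$, then $U\not\cong0$ because $0$ is strict.

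\step{2}{There is a set $\G$ of objects such that every object is a coproduct of members of $\G$.}
Let $\G_0$ be the set of objects of a small dense subcategory. Every $Y$ is a coequalizer of two morphisms between coproducts of members of $\G_0$. By (iii) there is a monomorphism $Y\to\coprod_kG_k$ with $G_k\in\G_0$. Pulling back the coprojections presents $Y$ as a coproduct of subobjects of the $G_k$. So we may let $\G$ represent all subobjects of members of $\G_0$.

\step{3}{Every regular subobject is a summand.}
Let $n:M\to X$ be the equalizer of $x_1,x_2:X\to Z$. For a cardinal $\kappa$, let $W$ be the wide pushout of $\kappa$ copies of $n$, with injections $j_\alpha:X\to W$, and let $j=j_\alpha\cdot n$. For each $\alpha$ there is a morphism $W\to Z$ that is $x_1$ on the copy $\alpha$ and $x_2$ on all other copies. Hence, for $\alpha\neq\beta$, any subobject of $X$ on which $j_\alpha$ and $j_\beta$ agree is contained in $M$.

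Write $W=\coprod_kW_k$ with $W_k\in\G$, and let $W'$ be the coproduct of those $W_k$ with $j^{-1}(W_k)\not\cong0$. These preimages are disjoint and non-zero, hence distinct, so there are at most $|\Sub M|$ of them. Thus, up to isomorphism, $W'$ belongs to a set of objects that does not depend on $\kappa$. The number of pairs consisting of a summand $X'$ of $X$ and a morphism $X'\to W'$ therefore has a bound that does not depend on $\kappa$. Choose $\kappa$ above this bound.

Each $\alpha$ gives such a pair, namely $X_\alpha=j_\alpha^{-1}(W')$ with the restriction of $j_\alpha$. Two different indices $\alpha,\beta$ must give the same pair, and then $X_\alpha\le M$. But $j$ factors through $W'$, so $M\le X_\alpha$. Hence $M$ is a summand.

\step{4}{Every object $X$ is a coproduct of subterminal objects.}
A summand of $X$ is the equalizer of its characteristic morphism $X\to2=1+1$ and a constant morphism. So by Step 3 the summands are exactly the regular subobjects, and they are therefore closed under intersections. By Zorn's Lemma, choose a maximal family $(U_i)_{i\in I}$ of pairwise disjoint non-zero subterminal summands of $X$. By Steps 1 and 3, every non-zero summand of $X$ contains a non-zero subterminal summand. Maximality thus gives:
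\begin{equation}\label{dense}
\text{a summand of $X$ that is disjoint from all $U_i$ is zero.}
\end{equation}
For $J\subseteq I$ let $X_J=\bigcap_{i\notin J}(X\setminus U_i)$. This summand contains $U_i$ for $i\in J$ and is disjoint from $U_i$ for $i\notin J$.

Let $\lambda$ be an infinite cardinal that bounds $|I|$, $|\Sub1|$ and, for each $G\in\G$, the number of pairs consisting of a subobject $V$ of $1$ and a morphism $V\to G$. Let $D$ be the product in $\C$ of $\lambda$ copies of $2$, and write $D=\coprod_kD_k$ with $D_k\in\G$. Each subset $x\subseteq\lambda$ determines a point $x:1\to D$. By disjointness of $1+1$, points given by different subsets differ on every non-zero subobject of $1$. Put
\[
K(x)=\{k\mid x^{-1}(D_k)\not\cong0\}.
\]
Then $|K(x)|\le|\Sub1|\le\lambda$. Moreover, a given $k$ lies in $K(x)$ for at most $\lambda$ subsets $x$, because such an $x$ is determined by its restriction $x^{-1}(D_k)\to D_k$.

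We can now choose subsets $x_i\subseteq\lambda$ $(i\in I)$ with pairwise disjoint sets $K(x_i)$, by recursion along a well-ordering of $I$. Indeed, at each stage the earlier choices exclude at most $\lambda$ of the $2^\lambda$ subsets.

Define $\chi:X\to D$ by letting its component at $\alpha\in\lambda$ be the characteristic morphism of $X_J$, for $J=\{i\mid\alpha\in x_i\}$. The restriction of $\chi$ to $U_i$ is the composite of $U_i\to1$ with $x_i$. We have $X=\coprod_k\chi^{-1}(D_k)$. If $\chi^{-1}(D_k)$ has non-zero intersection with $U_i$, then $k\in K(x_i)$, and this happens for at most one $i$. By (\ref{dense}), the summand $\chi^{-1}(D_k)$ is either zero or contained in that $U_i$. In both cases it is subterminal.

\step{5}{Splitting a regular epimorphism $e:E\to Y$.}
Write $Y=\coprod_kV_k$ with subterminal $V_k$. The equivalence $\C/Y\simeq\prod_k\C/V_k$ preserves coequalizers, so $e$ is a coproduct of regular epimorphisms $e_k:E_k\to V_k$. By (\ref{back}) there are morphisms $s_k:V_k\to E_k$. As $V_k$ is subterminal, $e_k\cdot s_k=1$. Hence $\coprod_ks_k$ is a section of $e$.
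\end{proof}

\begin{corollary}
{\em (1)} Every monad on a Grothendieck topos admits the comprehensive factorization if, and only if, the topos satisfies the axiom of choice, in the sense that all its epimorphisms split.

{\em (2)} Every monad on the category of modules over a ring admits the comprehensive factorization if, and only if, the ring is semisimple.
\end{corollary}

\begin{proof}
(1) A Grothendieck topos is locally presentable and extensive, and all its epimorphisms are regular.

(2) Over a semisimple ring all epimorphisms split, and Corollary \ref{split} applies. Otherwise there is a non-projective module $Y$. Present it as the cokernel of a map $R\to E$ of free modules, and apply Corollary \ref{fails}.
\end{proof}

\begin{examples}
(1) There are monads without comprehensive factorization on graphs, on sets with an involution, and on abelian groups. Each of these categories has pullback-stable coequalizers of reflexive pairs. So the condition on $T$ in the theorem of \cite{TY} cannot simply be deleted.

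(2) Such monads also exist on posets and on $\bf Cat$, since the three-element chain is a non-split regular quotient of the sum of two two-element chains. They exist on topological spaces as well: apply Corollary \ref{fails} to the circle, presented by gluing the ends of an interval.
\end{examples}

In these examples the factorization fails already over the terminal $\T$-category. One might hope that this is the only case that needs testing in Theorem \ref{criterion}(2). It is not.

\begin{proposition}\label{notenough}
There is a monad $\T$ on the topos of sets with an involution such that $\Alg(\T)$ is cocomplete but $\T$ does not admit the comprehensive factorization.
\end{proposition}

\begin{proof}
Write the involution as $z\mapsto z^*$. In (\ref{coeq}) let $E=R$ be the free orbit, $p$ the identity, $q$ the involution and $Y=1$. The fixed-point functor ${\rm Fix}$ is a detector. An object $X$ of the category $\K$ of Proposition \ref{bad} now has fixed points $\gamma,\gamma'$ and elements $w(J)$ and $v(J,t)$, for $J\subseteq\Fix X$ and $t\in\Fix X$, with
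\[
v(J,\gamma)=w(J),\qquad v(J,\gamma')=w(J)^*.
\]
Let $\T'$ be the monad of $\K$. Let $\LL$ be the category of objects of $\K$ equipped with further elements $l(J,t)$ such that
\[
l(J,\gamma)=w(J),\qquad l(J,\gamma')=\gamma.
\]
Steps 1 and 2 of that proof apply to $\LL$ in the same way. They show that $\LL\cong\Alg(\T)$ for a monad $\T$ that contains $\T'$ as a submonad. Here $TX$ is the sum of $T'X$ and one free orbit for each $l(J,t)$ with $J\subseteq\Fix X+\{\gamma,\gamma'\}$ and $t\in\Fix X$.

\step{1}{The factorization fails.}
The map $TX\to T1$ sends the added orbits to added orbits, so $T'X=TX\times_{T1}T'1$. Consider the subgraph $B$ of the terminal $\T$-category with $B_0=1$ and $B_1=T'1$. It has $B_2=T'T'1$, so it is closed under $i=\eta$ and $m=\mu$. By Lemma \ref{lift}(1) it is a $\T$-category. The projection $\pi_1$ identifies $\T_B$ with the submonad $\T'$, whose algebras lack a coequalizer. Now apply Theorem \ref{criterion}(2).

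\step{2}{$\LL$ is cocomplete.}
Let $h:X\to Q$ be a homomorphism with image $Q_0$. Consider the elements $z\in Q\setminus Q_0$ that are values of $w$, $v$ or $l$ at arguments $J\subseteq\Fix Q_0$ and $t\in\Fix Q_0$. Let $W$ be the sum of $Q_0$ and one free orbit $\{\hat z,\hat z^*\}$ for each such $z$. Put $\hat z=z$ for $z\in Q_0$, and define the equivariant map $\pi:W\to Q$ by $\pi(\hat z)=z$. Note that $\Fix W=\Fix Q_0$.

Give $W$ the constants $\gamma,\gamma'$ of $Q$. Define $w(J)$, $l(J,t)$ and, for $t\ne\gamma'$, $v(J,t)$ in $W$ as $\hat z$, where $z$ is the corresponding value in $Q$. Put $v(J,\gamma')=w(J)^*$. If $\gamma\neq\gamma'$, the four axioms are immediate. If $\gamma=\gamma'$, then $w(J)=l(J,\gamma)=\gamma$ in $Q$. So $w(J)=\gamma$ is a fixed point in $W$ as well, and the axioms hold again.

The map $\pi$ is a homomorphism. Whenever an operation at arguments from $\Fix Q_0$ has its value in $Q_0$, it has the same value in $W$. So $h$ corestricts to a homomorphism $X\to W$, and this coequalizes every pair that $h$ coequalizes. The cardinality of $W$ is bounded in terms of that of $X$. Hence the homomorphisms out of $X$ that coequalize a given pair satisfy the solution set condition. Since $\LL$ is complete, it has coequalizers by Freyd's theorem \cite[V.6]{MacLane}, and it is cocomplete by \cite{Linton}.
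\end{proof}

\begin{remark}
Theorem \ref{criterion}(1) applies to every monad on every category with pullbacks. By contrast, we have characterized the bases on which {\em all} monads admit the factorization only among locally presentable extensive categories and module categories. We do not have such a characterization for arbitrary locally presentable categories.
\end{remark}

\end{document}
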